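\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,pgfplots,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tc}{t_{\rm cons}}
\newcommand{\tm}{t_{\rm meet}}
\newcommand{\ba}{\bar a}
\newcommand{\br}{\bar\rho}

\begin{document}
\title{Consensus time on spatial scale-free networks}
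\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scatter Poisson points on a $d$-dimensional torus of volume $N$, give them power-law weights of exponent $\tau\in(2,3)$, and join them with a probability that depends on weights and distance. This recipe includes geometric inhomogeneous random graphs, the soft Boolean model and age-based spatial preferential attachment. We study the voter model on the giant component in the robust regime, where a giant exists at every edge density. The mean-field theory of Sood and Redner predicts a consensus time of order $N^{2(\tau-2)/(\tau-1)}$, whatever the geometry. We determine the true exponent and find three phases. In the first the prediction holds up to constants. In the other two it fails by a power of $N$, and in one of them the exponent depends on $d$. The main tool is a coarse-graining that turns the graph, on every scale, into a star centred at its heaviest vertex.

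\smallskip
\noindent\emph{AMS subject classification (2020 MSC)}: 05C80, 05C81, 60K35, 60K37.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the time that the voter model needs to reach consensus on a scale-free random graph embedded in a torus.

\subsection{Spatial scale-free networks}
In many network models each vertex has a position and a heavy-tailed weight, and edges are favoured by short distances and large weights. Examples are scale-free percolation \cite{DHH,DW}, the geometric inhomogeneous random graph \cite{BKL}, the soft Boolean model and age-based spatial preferential attachment \cite{GGLM}. Their continuum versions belong to one family, known as weight-dependent random connection models \cite{GHMM} or kernel-based spatial random graphs \cite{JKM}. Its members differ in how the two weights of a pair are combined, and in how fast the linking probability decays.

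We are concerned with the \emph{robust} regime \cite{JM,GLM}, in which a giant component is present however low the edge density. Degrees then have infinite variance and typical distances are doubly logarithmic \cite{DHH,GGM}. These are the spatial graphs on which a mean-field description looks most plausible.

\subsection{The voter model on inhomogeneous random graphs}
In the voter model each vertex, at rate one, adopts the opinion of a random neighbour. Sood and Redner \cite{SR} predicted that on a heterogeneous network the consensus time is of order
\begin{equation}\label{SR}
\Big(\sum_x\pi(x)^2\Big)^{-1},
\end{equation}
where $\pi$ is the probability measure proportional to the degrees. For a power law of exponent $\tau\in(2,3)$ this is $N^{2(\tau-2)/(\tau-1)}$. Fernley \cite{F} confirmed the mean-field exponents on rank-one random graphs of high edge density. Subcritical, directed and Erd\H os--R\'enyi graphs are treated in \cite{FO}, \cite{ACHQ} and \cite{KPT}. By \cite{O13,CCC,KMS}, if a random walk mixes much faster than two walks meet, then consensus is governed by the meeting time; these results leave the meeting time itself to be computed. The general upper bound of \cite{CEOR} is at least \eqref{SR} times the relaxation time.

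On spatial graphs that extra factor is polynomial. This was shown by Kiwi and Mitsche \cite{KM} for the hyperbolic random graph, and by Cipriani and Salvi \cite{CS} for one-dimensional scale-free percolation. Hitting and cover times of the hyperbolic random graph are found in \cite{KSS}. The work closest to ours is that of Fernley and Hirsch \cite{FH}, who recently analysed the consensus time on the hyperbolic random graph. That graph is a one-dimensional relative of the product kernel, which lies in the first of our three phases, and we claim nothing new about it. To our knowledge it has remained open whether \eqref{SR} is correct for robust spatial networks in general.

\subsection{Our contribution}
We answer this question, in the negative, and find the correct exponent. Let the weights have tail $w^{-\beta}$, with $\beta=\tau-1\in(1,2)$. Vertices $x,y$ with $W_x\ge W_y$ are linked with probability comparable to
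\[
1\wedge\big(W_xW_y^{\sigma}\,|x-y|^{-d}\big)^{\alpha},\qquad \sigma\in[0,1],\quad\alpha\in(1,\infty].
\]
The answer depends on $\alpha$ and $\sigma$ only through
\[
a:=\alpha\wedge(\beta/\sigma).
\]
In the robust regime the consensus time $\tc$ behaves as follows, see Figure \ref{fig}.
\begin{enumerate}[label=(\roman*)]
\item For $a<2$ it is of order $N^{2(\beta-1)/\beta}$ (Theorem \ref{thm1}).
\item For $a\ge2$ and $a(\beta-1)/\beta\le2/d$ it is $N^{a(\beta-1)/\beta+o(1)}$ (Theorem \ref{thm2}).
\item For $a\ge2$ and $a(\beta-1)/\beta>2/d$ it is $N^{\frac{2(\beta-1)}{\beta}+\frac{2(a-2)}{\beta(ad-2)}+o(1)}$ (Theorem \ref{thm3}).
\end{enumerate}
So \eqref{SR} has the right exponent if and only if $a\le2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{axis}[axis lines=left,xlabel=$\tau$,ylabel=$a$,xmin=2,xmax=3,ymin=1,ymax=6,
xtick={2,2.5,3},ytick={1,2,4,6},width=9cm,height=6.5cm]
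\addplot[domain=2:3,very thick,blue]{2};
\addplot[domain=2.125:2.5,samples=80,very thick,red]{2*(x-1)/(3*(x-2))};
\addplot[domain=2.2:3,samples=80,dashed]{(x-1)/(x-2)};
\node at (axis cs:2.5,1.5){(i)};
\node at (axis cs:2.12,3){(ii)};
\node at (axis cs:2.44,2.65){(iii)};
\node at (axis cs:2.7,4.5){\footnotesize not robust};
\end{axis}
\end{tikzpicture}
\caption{The three phases for $d=3$. Every point below the dashed curve $a=\beta/(\beta-1)$ is realised by some robust model.}\label{fig}
\end{figure}

We comment on the three cases, informally for now.

(i): this phase contains all geometric inhomogeneous random graphs with $\tau\in(2,3)$, in every dimension and for every $\alpha$. The walk may mix slowly, but \eqref{SR} is correct up to constants.

(ii): a walk started at a large hub is back there at time $t$ with probability about $t^{-1/a}$. Two walks that meet at the hub therefore spend a time of about $\int t^{-2/a}\dd t$ there together. For $a>2$ the integral diverges. Meetings then come in large clumps, and the first one arrives much later than \eqref{SR} suggests. In dimensions one and two the clump lasts until the walks have spread over the torus. For instance, age-based spatial preferential attachment with age exponent $\gamma$ and decay exponent $\delta$ is robust when $\gamma>\delta/(\delta+1)$, and for $d\le2$ we get
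\[
\tc=N^{(\delta\vee2)(1-\gamma)+o(1)},
\]
whereas \eqref{SR} gives $N^{2(1-\gamma)}$.

(iii): this phase occurs only for $d\ge3$. The walks now escape from the hub by ordinary diffusion before they have spread over the torus. The dimension thus enters the exponent, although the graph is ultra-small.

In (ii) and (iii) we obtain the exponent only, not the order up to constants. We do not treat non-robust graphs, for which we expect the following.

\begin{conjecture}
Let $d\ge2$ and $a<\infty$, and suppose that the model is supercritical but not robust. Then $\tc=N^{(\theta\wedge1)+o(1)}$, where $\theta$ is the exponent given by {\rm(i)--(iii)}.
\end{conjecture}

\subsection{Techniques and outline of the paper}
The model and the theorems are in Section \ref{sec:model}, and the tools in Section \ref{sec:prelim}.
\begin{itemize}[leftmargin=*]
\item Upper bounds, Section \ref{sec:up1}: we count only the meetings at the heaviest vertex $h$. This reduces the problem to a bound on return probabilities at $h$ and a Poincar\'e inequality rooted at $h$. Bounding meeting times one vertex at a time goes back to Aldous \cite{A}. The passage to many particles uses a comparison from \cite{O12,KMS}.
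\item Upper bounds, Section \ref{sec:up2}: the key idea is taken from Cipriani and Salvi \cite{CS}, who built on \cite{BBY}. They cut the torus into chunks and represent each chunk by its heaviest vertex. The chunks are just large enough for the coarse graph to fall in the dense phase, and flows are routed through that graph. We observe that the same happens around $h$ for \emph{every} chunk volume $V$: the chunks in a region of volume about $W_hV^{1/a}$ form a star with centre $h$. Letting $V$ vary gives the return probabilities at all relevant times. One particular $V$, combined in case (iii) with a lattice of small chunks, gives the Poincar\'e inequality.
\item Lower bounds, Section \ref{sec:low}: we use the variational formula for the time two walks take to hit the diagonal, as \cite{KPT} do for Erd\H os--R\'enyi graphs. Smooth test functions cost too much here, because of the edges at hubs. We build ours from a pseudo-metric in which a ball around each hub is shrunk to a point. Metrics of this kind appear in first passage percolation on the Boolean model \cite{GT}.
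\end{itemize}

\section{Model and results}\label{sec:model}

\subsection{The graph on the torus}
Let $\T_N=\mathbb R^d/N^{1/d}\mathbb Z^d$, and let $|x-y|$ be the distance on $\T_N$ induced by the maximum norm. Fix $\beta\in(1,2)$, $\sigma\in[0,1]$, $\alpha\in(1,\infty]$ and $c_0\in(0,1]$. Put
\[
\kappa(w,w'):=(w\vee w')(w\wedge w')^\sigma,\qquad \varphi(s):=1\wedge s^{-\alpha},
\]
with $\varphi=\mathbf 1_{[0,1]}$ if $\alpha=\infty$. The graph $G_N$, with law $\P$, is sampled as follows.
\begin{itemize}[leftmargin=*]
\item The vertices form a Poisson process of unit intensity on $\T_N$. They carry independent weights with $\P(W_x>w)=w^{-\beta}$ for $w\ge1$.
\item Given the vertices and the weights, pairs are linked independently. The probability $p_{xy}$ of $\{x\leftrightarrow y\}$ is a symmetric function of $(x,W_x)$ and $(y,W_y)$, possibly depending on $N$, such that
\begin{equation}\label{pxy}
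c_0\,\varphi\Big(\frac{|x-y|^d}{c_0\,\kappa(W_x,W_y)}\Big)\le p_{xy}\le\varphi\Big(\frac{c_0\,|x-y|^d}{\kappa(W_x,W_y)}\Big).
\end{equation}
\end{itemize}
We assume throughout the robustness condition
\begin{equation}\label{R}
\sigma>\beta-1\qquad\text{or}\qquad\alpha(\beta-1)<1.\tag{R}
\end{equation}
We set $a:=\alpha\wedge(\beta/\sigma)$, with $\beta/0=\infty$. Either alternative in \eqref{R} gives $1<a<\beta/(\beta-1)$.

\begin{remark}
The product kernel $\sigma=1$ gives geometric inhomogeneous random graphs and continuum scale-free percolation. Then \eqref{R} holds and $a\le\beta<2$. The choice $\sigma=0$ gives the soft Boolean model. The choice $\beta=1/\gamma$, $\sigma=\beta-1$, $\alpha=\delta$ gives, after rescaling space, the age-based network of \cite{GGLM} at time $N$, with a profile comparable to $\varphi$. In the last two cases \eqref{R} reads $\alpha(\beta-1)<1$, and $a=\alpha$.
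\end{remark}

Let $\cC_N$ be the largest component of $G_N$. We write $D_x$ for the degree of $x$, and set $D:=\sum_{x\in\cC_N}D_x$ and $\pi(x):=D_x/D$.

\subsection{The voter model and its consensus time}
Fix the graph. Each vertex of $\cC_N$ starts with its own opinion and, at rate one, copies that of a uniformly chosen neighbour. We call $\tc$ the expected time until one opinion is left.

The dual process consists of coalescing random walks, one started at each vertex, which jump at rate one to a uniform neighbour. By duality \cite[Chapter 14]{AF}, $\tc$ is the expected time until one particle is left. We call $\tm$ the expected time until two independent walks, started from $\pi\otimes\pi$, occupy the same vertex. Both $\tc$ and $\tm$ are functions of $G_N$, and $\tm\le\tc$.

\subsection{Main results}
\begin{theorem}\label{thm1}
Let $a<2$. For every $\eta>0$ there is $C<\infty$ such that, for all large $N$,
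\[
\P\Big(C^{-1}N^{2(\beta-1)/\beta}\le\tm\le\tc\le CN^{2(\beta-1)/\beta}\Big)\ge1-\eta.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $a\ge2$ and $a(\beta-1)/\beta\le2/d$. Then $\log\tm/\log N$ and $\log\tc/\log N$ converge in probability to
\[
\frac{a(\beta-1)}{\beta}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $a\ge2$ and $a(\beta-1)/\beta>2/d$. Then $\log\tm/\log N$ and $\log\tc/\log N$ converge in probability to
\[
\frac{2(\beta-1)}{\beta}+\frac{2(a-2)}{\beta(ad-2)}.
\]
\end{theorem}

By Lemma \ref{tight} below, \eqref{SR} is of order $N^{2(\beta-1)/\beta}$ in all three cases.

\begin{remark}
The worst-case expected meeting time lies between $\tm$ and $\tc$. If the initial opinions are i.i.d.\ Bernoulli$(u)$ with $0<u<1$, duality places the expected consensus time between $2u(1-u)\tm$ and $\tc$. The theorems therefore hold for these two quantities as well.
\end{remark}

\subsection{Notation}
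Let $\rho:=ad/(ad-2)$ in the case of Theorem \ref{thm3}, and $\rho:=\beta$ otherwise. In the former case $d\ge3$ and $1<\rho<\beta$. Put
\[
\zeta:=1-\frac{a(\beta-1)}\beta,\qquad\chi:=\frac{a(\rho-1)}\beta,\qquad\theta:=\frac{2(\beta-1)+(a-2)_+(\rho-1)}\beta.
\]
Then $0<\chi\le1-\zeta<1$, and $\theta$ is the exponent in each of the three theorems. We also note that
\begin{equation}\label{diff}
a(\rho-1)/\rho\le2/d\quad\text{if }a\ge2,\qquad\text{with equality if }\rho<\beta.
\end{equation}

Positive constants $c,C$ do not depend on $N$ and may vary between occurrences. Most arguments involve a small fixed $\eps>0$, on which they may depend. We write $X\lesssim Y$ if $X\le N^{C'\eps}Y$ for all large $N$, where $C'$ does \emph{not} depend on $\eps$. ``With high probability'' (whp) means with probability tending to one.

A \emph{cube} is a product of $d$ arcs of equal length, so balls and $\T_N$ itself are cubes. A \emph{chunk} is a cube of one of the nested dyadic partitions of $\T_N$. Its volume is of the form $N2^{-di}$, and we call these volumes \emph{dyadic}. The vertex of largest weight is denoted by $h$.

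\section{Preliminary results}\label{sec:prelim}

\subsection{Dirichlet forms}
Consider a finite connected graph with at least two vertices, with $D_x,D,\pi$ as above. Let
\[
\|f\|^2:=\sum_xD_xf(x)^2,\qquad\cE(f):=\sum_{\text{edges }xy}(f(x)-f(y))^2.
\]
The operator $\cL f(x)=D_x^{-1}\sum_{y\leftrightarrow x}(f(x)-f(y))$ is self-adjoint for this norm, with quadratic form $\cE$. The walk has transition kernel $p_t=\e^{-t\cL}$.

Fix a vertex $h$ and let $f_t(x):=p_t(h,x)/D_x$, so that $f_t=\e^{-t\cL}f_0$. By the spectral theorem $p_t(h,h)$ decreases to $\pi(h)$. Since $\lambda\e^{-\lambda t}\le1/t$, it also gives
\begin{equation}\label{spec}
\|f_t\|^2=f_{2t}(h)\le f_t(h),\qquad\cE(f_t)\le f_t(h)/t.
\end{equation}
If a path of length at most $\ell$ joins $x$ to $y$ within a set of edges $E'$, then by Cauchy--Schwarz
\begin{equation}\label{path}
(f(x)-f(y))^2\le\ell\sum_{uv\in E'}(f(u)-f(v))^2.
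\end{equation}
On symmetric functions of two vertices, the Dirichlet form of a pair of independent walks is
\[
\cE_2(F)=\frac2{D^2}\sum_yD_y\,\cE(F(\cdot,y)).
\]
The next lemma is a case of \cite[Proposition 3.41]{AF}.

\begin{lemma}\label{var}
If $F$ is symmetric, takes values in $[0,1]$ and equals $1$ on the diagonal, then
\[
\tm\ge\frac{(1-\pi^{\otimes2}(F))^2}{\cE_2(F)}.
\]
\end{lemma}
\begin{proof}
Let $g(x,y)$ be the expected meeting time from $(x,y)$. The generator of the pair maps $g$ to $-1$ off the diagonal. Hence $\cE_2(g,H)=\pi^{\otimes2}(H)$ for every $H$ that vanishes on the diagonal. Take $H=g$ and $H=1-F$, and apply Cauchy--Schwarz.
\end{proof}

\subsection{A lattice inequality}
\begin{lemma}\label{lattice}
Let $d\ge3$, let $\mathbb L=\{1,\dots,2^I\}^d$ and let $\Lambda$ be a dyadic sub-cube of $\mathbb L$. For $g:\mathbb L\to\mathbb R$, let $\cE_{\mathbb L}(g)$ be the sum of $(g(z)-g(z'))^2$ over nearest neighbours. Then
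\[
\sum_{\mathbb L}g^2\le C\,\frac{|\mathbb L|}{|\Lambda|}\sum_\Lambda g^2+C\,|\mathbb L|\,|\Lambda|^{2/d-1}\cE_{\mathbb L}(g).
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda_0\subset\dots\subset\Lambda_m=\mathbb L$ be the dyadic ancestors of $\Lambda$. Call $L_i$ the side of $\Lambda_i$ and $g_i$ the average of $g$ over it. The Poincar\'e inequality on a cube gives $\sum_{\Lambda_i}(g-g_i)^2\le CL_i^2\cE_{\mathbb L}(g)$. Therefore $(g_i-g_{i+1})^2\le CL_i^{2-d}\cE_{\mathbb L}(g)$, and summing a geometric series, $(g_m-g_0)^2\le CL_0^{2-d}\cE_{\mathbb L}(g)$. To conclude, use
\[
\sum_{\mathbb L}g^2\le|\mathbb L|g_m^2+CL_m^2\cE_{\mathbb L}(g),\qquad L_m^2\le|\mathbb L|L_0^{2-d},\qquad g_0^2\le|\Lambda|^{-1}\sum_\Lambda g^2.\qedhere
\]
\end{proof}

\subsection{Preliminary results on $G_N$}
We will use three consequences of \eqref{pxy}. With $s=|x-y|^d$ and $\kappa=\kappa(W_x,W_y)\ge W_x\vee W_y$,
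\begin{align}
p_{xy}&\ge c_0&&\text{if }s\le c_0\kappa,\label{L1}\\
p_{xy}&\ge c\,(1\wedge\kappa/s)^\alpha&&\text{if }\alpha<\infty,\label{L2}\\
p_{xy}&\le C\,\big(\kappa/(s\vee1)\big)^{\ba}&&\text{for each finite }\ba\in(0,\alpha].\label{U}
\end{align}
The following four lemmas are proved in Appendix \ref{appB}.

\begin{lemma}\label{typ}
With high probability:
\begin{enumerate}[label=\rm(\roman*)]
\item $N^{1/\beta}/\log N\le W_h\le N^{1/\beta}\log N$;
\item every vertex has $D_x\le CW_x+(\log N)^2$, and $D_x\ge cW_x$ if $W_x\ge(\log N)^2$;
\item for all $V>0$ and $w\ge1$, every cube of volume $V$ contains at most $C(Vw^{-\beta}+(\log N)^2)$ vertices of weight at least $w$.
\end{enumerate}
\end{lemma}

For $\delta\in(0,1/4]$, the \emph{$\delta$-core} of a cube of volume $V$ is the set of its vertices of weight at least $V^\delta$. The cube is \emph{$\delta$-good} if its $\delta$-core has at least $V^{1-2\delta}$ vertices, and any two of them are joined by a path of length at most $10\log V$ whose vertices all lie in the cube.

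\begin{lemma}\label{core}
For each $\delta\in(0,1/4]$ there are $\eta>0$ and $V_0$, independent of $N$, such that a cube of volume $V\ge V_0$ is $\delta$-good with probability at least $1-\exp(-V^\eta)$.
\end{lemma}

\begin{lemma}\label{reduce}
Let $0<\eps<1/5$ and $\cK:=\{x:W_x\ge N^\eps\}$. With high probability $h\in\cK\subseteq\cC_N$ and, for all $f:\cC_N\to\mathbb R$,
\[
\|f\|^2\lesssim\cE(f)+\sum_{x\in\cK}f(x)^2.
\]
\end{lemma}

\begin{lemma}\label{tight}
Each of the three sequences
\[
D/N,\qquad N^{(\beta-1)/\beta}\,\pi(h),\qquad N^{2(\beta-1)/\beta}\sum_{x\in\cC_N}\pi(x)^2
\]
is tight, and so is its reciprocal.
\end{lemma}

\section{Upper bounds in Theorems \ref{thm1}--\ref{thm3}. First part}\label{sec:up1}

For a finite connected graph and a vertex $h$, let $\Theta$ be the smallest constant such that
\begin{equation}\label{Theta}
\|f-f(h)\|^2\le\Theta\,\cE(f)\qquad\text{for all }f,
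\end{equation}
and let $u_t:=p_t(h,h)-\pi(h)$.

\begin{lemma}\label{key}
For every finite connected graph with at least two vertices, and every vertex $h$,
\begin{gather}
\int_0^\infty u_t\dd t\le\pi(h)\Theta,\label{green}\\
\tc\le\frac C{\pi(h)^2}\int_0^\infty u_t^2\dd t+C\,\Theta\,(\log2D)^2,\label{keyb}
\end{gather}
where $C$ is an absolute constant.
\end{lemma}

We apply this to $\cC_N$ and its heaviest vertex. The two terms in \eqref{keyb} are controlled by the next two propositions, in which $\eps>0$ is any sufficiently small number.

\begin{proposition}\label{heat}
With high probability, $p_t(h,h)\le Ct^{2\eps-1/a}$ for all $1\le t\le N^{1-\zeta-\eps}$.
\end{proposition}

\begin{proposition}\label{poinc}
With high probability, $\Theta\lesssim N^{\chi+1-\rho/\beta}$.
\end{proposition}

We first deduce the upper bounds and prove Lemma \ref{key}. The propositions are proved in Section \ref{sec:up2}.

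\subsection{Proof of the upper bounds}
Let $T:=N^{\chi-\eps}\le N^{1-\zeta-\eps}$. Since $u$ is decreasing, \eqref{green} gives
\[
\int_0^\infty u_t^2\dd t\le1+\int_1^Tp_t(h,h)^2\dd t+p_T(h,h)\,\pi(h)\Theta.
\]
By Lemma \ref{tight} and Proposition \ref{poinc}, whp $\pi(h)\Theta\lesssim N^{\chi-(\rho-1)/\beta}=N^{\chi(1-1/a)}$. By Proposition \ref{heat}, $p_T(h,h)\lesssim N^{-\chi/a}$. So whp
\begin{equation}\label{u2}
\int_0^\infty u_t^2\dd t\le1+C\int_1^Tt^{4\eps-2/a}\dd t+N^{\chi(1-2/a)+C'\eps},
\end{equation}
with $C'$ independent of $\eps$.

\smallskip
\noindent\textbf{Case $a<2$.} For small $\eps$ the right-hand side of \eqref{u2} is bounded in $N$. Moreover $\rho=\beta$, so $\Theta(\log2D)^2\lesssim N^{a(\beta-1)/\beta}$, which is $o(N^{2(\beta-1)/\beta})$ even after the correction hidden in $\lesssim$. Now \eqref{keyb} and Lemma \ref{tight} give the upper bound in Theorem \ref{thm1}.

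\smallskip
\noindent\textbf{Case $a\ge2$.} The right-hand side of \eqref{u2} is $\lesssim N^{\chi(1-2/a)}=N^{(a-2)(\rho-1)/\beta}$. Hence the first term of \eqref{keyb} is $\lesssim N^\theta$. So is the second, because
\[
\theta-(\chi+1-\rho/\beta)=1-\rho/\beta\ge0.
\]
As $\eps$ is arbitrary, the upper bounds in Theorems \ref{thm2} and \ref{thm3} follow.\qed

\subsection{Proof of Lemma \ref{key}}
Let $g:=\int_0^\infty(f_t-1/D)\dd t$. Then $\pi(g)=0$ and $\cL g=f_0-1/D$, so $\cE(g)=g(h)$. Consequently
\[
Dg(h)^2\le\|g-g(h)\|^2\le\Theta g(h).
\]
Since $\int_0^\infty u_t\dd t=D_hg(h)$, this proves \eqref{green}.

By \eqref{Theta} the spectral gap is at least $1/\Theta$. Hence $|p_t(x,y)/\pi(y)-1|\le D\e^{-t/\Theta}$ for all $x,y$. Put $s:=\Theta\log2D\ge\Theta$, $\pi_*:=\pi(h)$ and $\Gamma:=\int_0^sp_t(h,h)^2\dd t$. Then
\begin{equation}\label{mixed}
\tfrac12\pi_*\le p_t(x,h)\le\tfrac32\pi_*\quad\text{for all $x$ and }t\ge s,\qquad\int_0^sp_t(h,h)\dd t\le2s\pi_*.
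\end{equation}

Start the coalescing system from $k\ge2$ distinct vertices. We compare it with $k$ independent walkers started at the same vertices. Declare $j:=\lfloor k/2\rfloor$ walkers immortal, and delete each of the others when it first shares a vertex with an immortal one.

Each particle rides on a walker, initially the one at its own vertex. When two particles meet they merge. When a particle merges, or its walker is deleted, it picks a surviving walker at its current vertex and rides on that one. Particles change walkers only at stopping times, without moving, and distinct particles ride on distinct walkers. They therefore perform coalescing random walks, and they never outnumber the surviving walkers.

Let $X^1,\dots,X^j$ be the immortal walkers and $Y$ another one. Set
\[
L_i:=\int_s^{2s}\mathbf 1\{X^i_t=Y_t=h\}\dd t.
\]
Write $\mathrm E$ for expectation over the walks. By \eqref{mixed} and the Markov property, for $i\ne i'$,
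\[
\mathrm EL_i\ge\tfrac14s\pi_*^2,\qquad\mathrm EL_i^2\le Cs\pi_*^2\Gamma,\qquad\mathrm EL_iL_{i'}\le Cs\pi_*^3\int_0^sp_t(h,h)\dd t\le Cs^2\pi_*^4.
\]
By the second moment method, $\sum_iL_i>0$ with probability at least $cjs\pi_*^2/(\Gamma+js\pi_*^2)$. On that event $Y$ is deleted by time $2s$. So the expected number of particles lost by time $2s$ is at least
\[
\psi(k):=\frac{c\,k^2s\pi_*^2}{\Gamma+ks\pi_*^2}.
\]

The function $\psi$ is increasing. Put $\Psi(k):=\sum_{l=2}^k1/\psi(l)$, so that $\Psi(k)-\Psi(k')\ge(k-k')/\psi(k)$ for $1\le k'\le k$. While two or more particles remain, $\Psi$ of their number thus drops by at least $1$ in expectation during each period of length $2s$. There are at most $D$ particles initially, so
\[
\tc\le2s\Psi(D)\le C\big(\Gamma\pi_*^{-2}+s\log2D\big).
\]
Finally $\Gamma\le2\int_0^\infty u_t^2\dd t+2s\pi_*^2$, which gives \eqref{keyb}.\qed

\section{Upper bounds in Theorems \ref{thm1}--\ref{thm3}. Second part}\label{sec:up2}

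\subsection{A star of chunks}
Let $0<\eps<\zeta/8$ and $\delta:=\eps/4$. For a dyadic volume $V$ put
\[
r_V:=c_0W_hV^{(1-\eps)/a}.
\]
Let $Q_V$ be the ball of volume $r_V\wedge N$ centred at $h$, and let $\cB_V$ be the family of chunks of volume $V$ that meet $Q_V$. Thus $|\cB_V|\ge(r_V\wedge N)/V$. A chunk is \emph{attached} if it is $\delta$-good in the graph $G_N\setminus\{h\}$, and $h$ has a neighbour in its $\delta$-core in that graph.

\begin{lemma}\label{star}
There is $V_1$ such that, whp, the following holds for every dyadic $V\in[V_1,N^{1-\zeta/2}]$. At least half of the chunks in $\cB_V$ are attached, and all of them are attached if $V\ge N^\eps$.
\end{lemma}
\begin{proof}
Add to $G_N$ a vertex with a fixed position and a fixed weight in the range of Lemma \ref{typ}(i), and let it play the role of $h$. We show that the claim then fails with probability $o(1/N)$, uniformly. By the Mecke formula, it then holds whp for all vertices with weight in that range, and in particular for the heaviest one.

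We have $1/\beta-(1-\zeta)(1-1/a)=\zeta$. For $V\le N^{1-\zeta/2}$ and large $N$ this gives
\[
r_V/V\ge c_0N^{\zeta/2-\eps}/\log N\ge N^{\zeta/4}.
\]
Hence $|\cB_V|\ge N^{\zeta/4}$, and every point $y$ of a chunk $B\in\cB_V$ has $|y-h|^d\le r_V$. The number of neighbours of $h$ in the $\delta$-core of $B$ is Poisson. We bound its mean from below.
\begin{itemize}[leftmargin=*]
\item If $a=\alpha$, then by \eqref{L2} each vertex of $B$ is linked to $h$ with probability at least $cV^{-(1-\eps)}$. The mean is at least $cV^{1-\delta\beta}V^{-(1-\eps)}\ge cV^{\eps/2}$.
\item If $a=\beta/\sigma$, let $K:=V^{(1-\eps)/\beta}$, so that $V^\delta\le K\le W_h$. A vertex $y\in B$ with $W_y\ge K$ has $c_0\kappa(W_h,W_y)\ge c_0W_hK^\sigma=r_V$. By \eqref{L1} the mean is at least $c_0VK^{-\beta}=c_0V^\eps$.
\end{itemize}
Together with Lemma \ref{core}, this provides $\eta>0$ and $V_1$ such that, for $V\ge V_1$, each chunk of $\cB_V$ fails to be attached with probability at most $\exp(-V^\eta)\le1/4$. These events are independent for different chunks of $\cB_V$. The first assertion follows from Hoeffding's inequality, with error $\exp(-N^{\zeta/4}/8)$, and the second from a union bound. There are only $O(\log N)$ values of $V$.
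\end{proof}

Let $B$ be an attached chunk of volume $V$, and let $A_B$ be its $\delta$-core in $G_N\setminus\{h\}$. Let $\cE_B(f)$ be the part of $\cE(f)$ coming from edges inside $B\setminus\{h\}$ and edges from $h$ to $B$. By \eqref{path},
\begin{equation}\label{arm}
(f(x)-f(h))^2\le C\log V\;\cE_B(f)\quad\text{for all }x\in A_B,\qquad\sum_B\cE_B(f)\le\cE(f),
\end{equation}
where the sum runs over the attached chunks in $\cB_V$.

\subsection{Proof of Proposition \ref{heat}}
For $t\le2^dV_1$ it is enough to take $C$ large. Otherwise choose the dyadic $V$ with $V\le t<2^dV$. For an attached $B$ we have $|A_B|\ge V^{1-\eps}$, so averaging \eqref{arm} over $A_B$ gives
\[
f(h)^2\le2V^{\eps-1}\sum_{x\in A_B}f(x)^2+C\log V\;\cE_B(f).
\]
Sum this over the attached chunks of $\cB_V$, and use Lemma \ref{star} and $D_x\ge1$:
\[
\frac{r_V\wedge N}{2V}\,f(h)^2\le2V^{\eps-1}\|f\|^2+C\log V\;\cE(f).
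\]
Now take $f=f_t$. By \eqref{spec} the right-hand side is at most $Ct^{\eps-1}f_t(h)$, so $f_t(h)\le Ct^\eps/(r_V\wedge N)$. Since $D_h\le CW_h$,
\[
p_t(h,h)=D_hf_t(h)\le Ct^\eps\max\big\{t^{-(1-\eps)/a},\,W_h/N\big\}.
\]
Finally $W_h/N\le N^{-(1-\zeta)/a}\log N\le t^{-1/a}$ for $t\le N^{1-\zeta-\eps}$ and large $N$.\qed

\subsection{Proof of Proposition \ref{poinc}}
We may assume $f(h)=0$. By Lemma \ref{reduce} it suffices to show that, whp and for all such $f$,
\begin{equation}\label{goal}
\sum_{x\in\cK}f(x)^2\lesssim N^{\chi+1-\rho/\beta}\cE(f).
\end{equation}

Let $V$ be the smallest dyadic volume with $r_V\ge N^{\rho/\beta}$. By Lemma \ref{typ}(i), $V=N^{\chi/(1-\eps)+o(1)}$. For small $\eps$ this lies in $[N^\eps,N^{1-\zeta/2}]$, so all chunks in $\cB_V$ are attached. Each of them contains at most $CV$ vertices, by Lemma \ref{typ}(iii), and its vertices in $\cK\setminus\{h\}$ belong to $A_B$. Summing \eqref{arm},
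\begin{equation}\label{inQ}
\sum_{x\in\cK\cap Q_V}f(x)^2\lesssim N^\chi\cE(f).
\end{equation}
If $\rho=\beta$, then $Q_V=\T_N$ and \eqref{inQ} is \eqref{goal}.

Suppose that $\rho<\beta$, so that $d\ge3$. Call \emph{cells} the chunks of volume $m\in[N^{3\eps},2^dN^{3\eps})$, and identify them with the sites of a lattice $\mathbb L$. For a cell $z$, let $z^+$ be the cube formed by $z$ and the $3^d-1$ cells around it. A cell contains on average at least $N^\eps$ vertices of $\cK$. By this and Lemma \ref{core}, whp every cell $z$ contains a vertex $x_z\in\cK$ and every $z^+$ is $\frac14$-good.

Since $(3^dm)^{1/4}\le N^\eps$, any two vertices of $\cK\cap z^+$ are joined inside $z^+$ by a path of length at most $10\log N$. Each edge lies in at most $3^d$ of the cubes $z^+$, and each cell has at most $Cm$ vertices. With $g(z):=f(x_z)$, inequality \eqref{path} therefore yields
\[
\cE_{\mathbb L}(g)\lesssim\cE(f),\qquad\sum_{x\in\cK}f(x)^2\lesssim\cE(f)+\sum_{\mathbb L}g^2.
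\]
The ball $Q_V$ contains a chunk of volume at least $cN^{\rho/\beta}$. Let $\Lambda$ be its set of cells. By Lemma \ref{lattice} and \eqref{inQ},
\[
\sum_{\mathbb L}g^2\lesssim N^{1-\rho/\beta}\big(N^\chi+N^{2\rho/(d\beta)}\big)\cE(f).
\]
By \eqref{diff} we have $2\rho/(d\beta)=\chi$, and \eqref{goal} follows.\qed

\section{Lower bounds}\label{sec:low}

\subsection{Lower bound on $\tm$ for $a\le2$}
Let $q:=\sum_x\pi(x)^2$, and let $F$ be the indicator of the diagonal. Then $\pi^{\otimes2}(F)=q$ and $\cE_2(F)=2q$, so Lemma \ref{var} gives $\tm\ge(1-q)^2/(2q)$. By Lemma \ref{tight}, this is the lower bound of Theorem \ref{thm1}, and that of Theorems \ref{thm2} and \ref{thm3} when $a=2$.

\subsection{Lower bound on $\tm$ for $a>2$}
The remaining lower bounds follow from the next proposition, on letting $\eps\downarrow0$ and then $\ba\uparrow a$ and $\br\uparrow\rho$.

\begin{proposition}\label{lower}
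Let $2<\ba<a$ and $1<\br<\rho$. For every small $\eps>0$, whp,
\[
\tm\gtrsim N^{[2(\beta-1)+(\ba-2)(\br-1)]/\beta}.
\]
\end{proposition}

From here on, constants may depend on $\ba$ and $\br$. Put $\lambda:=\ba(\br-1)/\br$. We will need
\begin{equation}\label{expo}
\lambda\le2/d,\qquad\br(2-\lambda)=2-(\ba-2)(\br-1)>\beta,\qquad\br(1-\lambda)\ge1+\sigma-\beta.
\end{equation}
The first inequality follows from \eqref{diff}. The second follows from $2-(a-2)(\beta-1)=\beta+\beta\zeta$. For the third, note that
\[
\br(1-\lambda)=\br-\ba(\br-1)\ge\beta-a(\beta-1)>0.
\]
If $1+\sigma-\beta>0$, then $a\le\beta/\sigma$ gives $\beta-a(\beta-1)\ge(\beta/\sigma)(1+\sigma-\beta)\ge1+\sigma-\beta$.

Let $w_j:=N^{j\eps}$. A vertex has \emph{level} $j$ if its weight is in $[w_j,w_{j+1})$. Let $J\le1/\eps$ be the largest $j$ with $w_j\le N^{1/\beta}\log N$; whp no vertex has a higher level. For $j\ge1$ set
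\[
r_j:=w_j^{\br},\qquad R_j:=r_j^{1/d},
\]
and let $U_j$ be the union of the closed balls of radius $R_j$ around the vertices of level $j$.

The \emph{cost} of a polygonal curve in $\T_N$ is the length, in the maximum norm, of its part outside $U_1\cup\dots\cup U_J$. Let $d_*(x,y)$ be the infimum of the costs of curves from $x$ to $y$. This is a pseudo-metric, and $d_*(x,y)\le|x-y|$. The first lemma says that the small balls provide no significant shortcuts.

\begin{lemma}\label{geom}
There is a constant $C_1$, depending on $\eps$, such that whp the following holds for $1\le j\le J$. If a curve avoids $U_{j+1}\cup\dots\cup U_J$ and costs less than $2R_j$, then its endpoints are within distance $C_1R_j$.
\end{lemma}

Call an edge $xy$ with $W_x\ge W_y$ \emph{collapsed} if $x$ has level $i\ge1$ and $|x-y|\le R_i$. In that case $d_*(x,y)=0$. For a vertex $v$ of level $j\ge1$ define
\[
Z_v:=\sum1\wedge\frac{|x-y|^2}{R_j^2},
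\]
where the sum is over the non-collapsed edges $xy$ with an endpoint within distance $C_1R_j$ of $v$.

\begin{lemma}\label{energy}
For $1\le j\le J$, we have $\E\big[\sum_{v\text{ of level }j}Z_v\big]\lesssim Nw_j^{-\beta}r_j^{1-\lambda}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{lower}]
For a vertex $v$ of level $j\ge1$ let
\[
\phi_v(x):=1\wedge\big(2-d_*(x,v)/R_j\big)_+,\qquad S_v:=\{x\in\T_N:d_*(x,v)<2R_j\}.
\]
Say that $v$ is \emph{kept} if $S_v$ is disjoint from $U_{j+1}\cup\dots\cup U_J$.

If $v$ is not kept, $S_v$ meets the ball of some vertex $v'$ of level $i>j$. Every $x\in S_v$ then has $d_*(x,v')<4R_j\le R_i$, so $\phi_v\le\phi_{v'}$ everywhere. Iterating, for every vertex $x$ of positive level there is a kept $v$ with $\phi_v(x)=1$. Let $F_0(x,y)$ be the indicator that $x=y$ is a vertex of level $0$. The symmetric function
\[
F(x,y):=F_0(x,y)\vee\max_{v\text{ kept}}\phi_v(x)\phi_v(y)
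\]
thus equals $1$ on the diagonal of $\cC_N\times\cC_N$.

Let $v$ be kept and of level $j$. A curve from $v$ of cost less than $2R_j$ stays in $S_v$. By Lemma \ref{geom}, $S_v$ therefore lies within distance $C_1R_j$ of $v$. Since $|\phi_v(x)-\phi_v(y)|\le1\wedge d_*(x,y)/R_j$, we get $\cE(\phi_v)\le Z_v$. Moreover $S_v$ contains no vertex of weight $w_{j+1}$ or more. By Lemma \ref{typ}(ii)--(iii),
\begin{equation}\label{volS}
\|\phi_v\|^2\le\sum_{x\in S_v}D_x\lesssim\sum_{l\ge0:\,2^l<w_{j+1}}2^l\big(r_j2^{-l\beta}+1\big)\lesssim r_j.
\end{equation}

The squared increment of a maximum is at most the sum of the squared increments. Vertices of level $0$ have degree at most $CN^\eps$. So whp
\[
\tfrac12D^2\cE_2(F)\le\sum_{x\text{ of level }0}D_x^2+\sum_{v\text{ kept}}\|\phi_v\|^2\cE(\phi_v)\lesssim N+\sum_{j=1}^JNw_j^{-\beta}r_j^{2-\lambda},
\]
where we used Lemma \ref{energy} and Markov's inequality. By \eqref{expo} the summands increase with $j$, and hence
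\[
D^2\cE_2(F)\lesssim N^{[2-(\ba-2)(\br-1)]/\beta}.
\]
In the same way, by \eqref{volS} and Lemma \ref{typ}(iii),
\[
D^2\pi^{\otimes2}(F)\lesssim N+\sum_{j=1}^JNw_j^{-\beta}r_j^2\lesssim N^{2\br/\beta}.
\]
We have $\br<\beta$ and, whp, $D\ge N^{1-\eps}$. So $\pi^{\otimes2}(F)\le1/2$ if $\eps$ is small, and Lemma \ref{var} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{geom}]
Fix an integer $k>1/(\eps(\beta-\br))$. The expected number of $(k+1)$-tuples of vertices of level $j$ within mutual distance $2(4k+1)R_j$ is at most
\[
CN(r_jw_j^{-\beta})^k\le CN^{1-k\eps(\beta-\br)}\longrightarrow0.
\]
So whp, for all $1\le j\le J$, every ball of radius $(4k+1)R_j$ contains at most $k$ vertices of level $j$.

Set $R_0:=0$. We prove by induction on $j\ge0$ the following statement: a curve that avoids $U_{j+1}\cup\dots\cup U_J$, and whose endpoints are at distance $\ell\ge4kR_j$, costs at least $(16k)^{-j}\ell$. For $j=0$ the cost is the length, and there is nothing to prove.

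Let $j\ge1$, and let the curve start at $x$. Stop it when it first reaches distance $4kR_j$ from $x$. At most $k$ balls of $U_j$ come within that distance of $x$, and the distances from $x$ to their points cover at most $k$ intervals of length $2R_j$. Hence some open subinterval of $[0,4kR_j]$, of length at least $2kR_j/(k+1)\ge R_j$, is not covered. The stopped curve has a piece along which the distance to $x$ stays in this interval and changes by $R_j/2$. That piece also avoids $U_j$, and $R_j/2\ge4kR_{j-1}$ for large $N$. By induction it costs at least $(16k)^{-(j-1)}R_j/2$.

Restarting from the stopping point, we can use this argument $\lfloor\ell/(4kR_j)\rfloor\ge\ell/(8kR_j)$ times. This completes the induction, and the lemma holds with $C_1=2(16k)^{1/\eps}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
By the Mecke formula it is enough to add a vertex $v$ of level $j$ to $G_N$ and to show that $\E Z_v\lesssim r_j^{1-\lambda}$.

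For an edge $xy$ write $s=|x-y|^d$ and $\hat s=s\vee1$. Since $\ba<\alpha$ and $\sigma\ba<\beta$, integrating \eqref{U} over the weight of the lighter endpoint gives
\begin{equation}\label{lighter}
\E\big[p_{xy};\,W_y\le w\,\big|\,W_x=w\big]\le C(w/\hat s)^{\ba}.
\end{equation}
We distinguish three kinds of edges.

\emph{Edges not containing $v$.} If an edge is not collapsed, its heavier endpoint has weight at most $N^\eps\hat s^{1/\br}$. By \eqref{expo} its contribution to $Z_v$ is at most $(\hat s/r_j)^\lambda$. One of its endpoints lies in a ball of volume $Cr_j$. By the Mecke formula and \eqref{lighter}, the expected total is at most
\[
Cr_j\int_0^\infty\Big(\frac{\hat s}{r_j}\Big)^{\lambda}\int_1^{N^\eps\hat s^{1/\br}}\Big(\frac w{\hat s}\Big)^{\ba}w^{-\beta-1}\dd w\dd s
\lesssim r_j^{1-\lambda}\int_0^\infty\hat s^{\,\lambda-\ba+(\ba-\beta)/\br}\dd s.
\]
The exponent in the last integral equals $-\beta/\br<-1$, so the integral is finite.

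\emph{Edges from $v$ to lighter vertices.} The non-collapsed ones have $s>r_j$. By \eqref{lighter} their expected number is at most $Cw_{j+1}^{\ba}r_j^{1-\ba}\lesssim r_j^{1-\lambda}$, because $(r_j/w_j)^{\ba}=r_j^\lambda$.

\emph{Edges from $v$ to heavier vertices.} Let $W$ be an independent weight. Since $\varphi$ is integrable, the expected number of these edges is at most
\[
C\,\E\big[WW_v^\sigma;\,W\ge W_v\big]=CW_v^{1+\sigma-\beta}\lesssim r_j^{1-\lambda},
\]
by the last inequality in \eqref{expo}.
\end{proof}

\appendix
\section{Poisson estimates}
We recall the standard facts on Poisson processes used above and below; see \cite{LP}.

The \emph{Mecke formula} expresses the expected sum of a functional over $k$-tuples of distinct vertices as an integral over $k$ positions and weights. The integrand is the expected value of the functional after these $k$ points, with independently sampled edges, have been added to $G_N$.

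By the marking theorem, the vertices of $G_N$ that are linked in a prescribed way to finitely many added points form a Poisson process.

Finally, if $X$ is Poisson with mean $\mu$, then for $L\ge0$
\begin{equation}\label{poi}
\P(X\ge2\mu+L)\le\e^{-L},\qquad\P(X\le\mu/2)\le\e^{-\mu/8}.
\end{equation}

\section{Proofs of the preliminary results on $G_N$}\label{appB}
We will use that, for a point $x$ in a cube $B$ of volume $V$ and $u\le V$, the set $\{y\in B:|y-x|^d\le u\}$ has volume at least $u$.

\subsection{Proof of Lemma \ref{typ}}
Item (i) follows from $\P(W_h\le w)=\exp(-Nw^{-\beta})$ for $w\ge1$.

The degree of an added vertex of weight $w$ is Poisson. Its mean is at most $Cw$, because $\varphi$ is integrable, $\kappa(w,w')\le ww'$ and $\beta>1$. By \eqref{L1} the mean is at least $cw$ when $w\le N$. So (ii) follows from (i), \eqref{poi} and the Mecke formula.

For (iii), apply \eqref{poi} with $L=(\log N)^2$ to all chunks of volume at least $1$ and all $w=2^l\le N$, and take a union bound. Any cube of volume $V$ is covered by at most $2^d$ such chunks, each of volume at most $2^d(V\vee1)$.\qed

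\subsection{Proof of Lemma \ref{core}}
The argument climbs through increasing weights, as in \cite{DHH}. In the second case below it uses connecting vertices as in \cite{JM,GLM}.

By \eqref{R} we can fix $\beta'\in(\beta,2)$ such that $\beta'<1+\sigma$ or $\alpha(\beta'-1)<1$. Let $B$ be the cube and $w_*:=V^{1/\beta'}$. Consider the values $w=2^{-i}w_*\ge V^\delta/2$, with $i\ge0$. We claim that, except with probability $\exp(-V^{\eta'})$ for some $\eta'>0$, the following hold for all these $w$.
\begin{enumerate}[label=(\alph*)]
\item For every vertex $x\in B$ there is a vertex $y\in B$ with $W_y\ge w$ and $|x-y|^d\le w^{\beta'}$.
\item Any two vertices $x,y\in B$ of weight at least $w/2$, with $|x-y|^d\le w^{\beta'}$, have a common neighbour in $B$.
\end{enumerate}
By the Mecke formula, it suffices to check that for added points $x,y$ the Poisson number of suitable vertices has a mean that is at least a positive power of $w$. In (a) the mean is at least $w^{\beta'-\beta}$. For (b) there are two cases.
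\begin{itemize}[leftmargin=*]
\item If $\beta'<1+\sigma$, consider the vertices $z\in B$ with $W_z\ge w/2$ and $|z-x|^d\le w^{\beta'}$. For large $V$ we have $2^dw^{\beta'}\le c_0(w/2)^{1+\sigma}$, so \eqref{L1} applies to both $zx$ and $zy$. The mean is at least $c_0^2w^{\beta'-\beta}$.
\item If $\alpha(\beta'-1)<1$, consider the vertices $z\in B$ with $|z-x|^d\le c_0w/2$. Apply \eqref{L1} to $zx$ and \eqref{L2} to $zy$. The mean is at least $cw^{1-\alpha(\beta'-1)}$.
\end{itemize}
This proves the claim.

Now start from any vertex of the $\delta$-core. If its weight is in $[w,2w)$ for one of our values $w<w_*$, then (a) and (b), applied with $2w$, lead in two steps to a vertex of weight at least $2w$. After at most $\log_2V$ rounds we reach weight at least $w_*$. Any two vertices of $B$ of such weight have a common neighbour, by (b). The resulting paths have length at most $4\log_2V+2\le10\log V$.

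Finally, the size of the $\delta$-core is Poisson with mean $V^{1-\delta\beta}\ge2V^{1-2\delta}$, and \eqref{poi} applies.\qed

\subsection{Proof of Lemma \ref{reduce}}
Put $b:=N^\eps$ and $k:=\lceil b^3\rceil$, and call the vertices outside $\cK$ \emph{light}. By Lemma \ref{core}, whp $\T_N$ is $\eps$-good. Then $\cK$ has at least $N^{1-2\eps}>k$ vertices, contains $h$, and lies in a single component. By Lemma \ref{typ}(ii), all vertices of weight less than $2b$ have degree at most $\Delta:=Cb$.

\smallskip
\noindent\emph{Cutting the light vertices into pieces.} Consider the graph induced by the light vertices. Each of its components with fewer than $k$ vertices is declared a \emph{piece}. In each other component, fix a rooted spanning tree. Repeatedly remove the subtree below a deepest vertex whose subtree has at least $k$ vertices. If between $1$ and $k-1$ vertices are left at the end, add them to the last subtree removed. This splits the component into connected \emph{large pieces}, each with between $k$ and $(\Delta+1)k$ vertices. The construction uses only the light graph.

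Condition on the light graph. We may assume that it has at most $2N$ vertices, and at most $C(\log N)^2$ in each ball of radius $1$. For a large piece $S$, the set of points $y$ with $|y-x|^d\le c_0$ for some $x\in S$ then has volume at least $ck/(\log N)^2$. The vertices of $\cK$ form an independent Poisson process. By \eqref{L1}, the number of them adjacent to $S$ is Poisson with mean at least $cb^{3-\beta}/(\log N)^2\ge b$. So whp every large piece has a neighbour in $\cK$.

It follows that all components of $G_N$ that avoid $\cK$ have fewer than $k$ vertices. Hence $\cK\subseteq\cC_N$. Since $\cC_N$ is connected, every piece $S\subseteq\cC_N$, large or not, has a neighbour $y_S\in\cK$.

\smallskip
\noindent\emph{The light vertices.} Let $\cE_S(f)$ be the energy of the edges inside $S$ and of one edge from $S$ to $y_S$. By \eqref{path},
\[
\sum_{x\in S}D_xf(x)^2\le2\Delta|S|f(y_S)^2+2\Delta|S|^2\cE_S(f).
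\]
A vertex $y$ serves as $y_S$ for at most $D_y$ pieces. Summing over $S$,
\[
\|f\|^2\lesssim\cE(f)+\sum_{y\in\cK}D_yf(y)^2.
\]

\noindent\emph{The vertices of $\cK$.} Those of weight less than $b^3$ have $D_y\lesssim1$. For a vertex $y$ with $b^3\le W_y\le N$, let $M_y$ be its set of neighbours with weight in $[b,2b)$. By \eqref{L1}, \eqref{poi} and the Mecke formula, whp $|M_y|\ge cW_yb^{-\beta}\ge cD_yb^{-\beta}$ for all such $y$. Then
\[
D_yf(y)^2\le Cb^\beta\sum_{x\in M_y}\Big(f(x)^2+(f(x)-f(y))^2\Big).
\]
Each $x$ belongs to at most $\Delta$ of the sets $M_y$, and $M_y\subseteq\cK$. Summing over $y$ completes the proof.\qed

\subsection{Proof of Lemma \ref{tight}}
The expected total degree of $G_N$ is at most $CN$, so $D/N$ is tight.

For the reciprocal, call a chunk of volume $V$ \emph{sound} if it is $\frac14$-good and contains a vertex of weight at least $(2^dV)^{1/4}$. By Lemma \ref{core}, a chunk of large volume $V$ is unsound with probability at most $2\exp(-V^\eta)$, for some $\eta>0$. That vertex belongs to the $\frac14$-cores of both the chunk and its parent. So if a chunk and all its ancestors are sound, it contains a vertex connected to $h$.

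Fix a large $V'$ and consider the chunks with volume in $[V',2^dV')$. The expected fraction of them that are unsound or have an unsound ancestor is at most
\[
\xi(V'):=\sum_{i\ge0}2\exp\big(-(2^{di}V')^\eta\big).
\]
By Markov's inequality and Lemma \ref{reduce}, we have $D\ge N/(2^{d+1}V')$ with probability at least $1-2\xi(V')-o(1)$. Since $\xi(V')\to0$ as $V'\to\infty$, the sequence $N/D$ is tight.

The variable $N^{-1/\beta}W_h$ converges in law to a variable with values in $(0,\infty)$, and whp $cW_h\le D_h\le CW_h$. This settles the claim on $\pi(h)$.

For the last sequence, the lower bound follows from $\sum_x\pi(x)^2\ge\pi(h)^2$. For the upper bound, whp $\sum_xD_x^2\le C\sum_xW_x^2+CN(\log N)^4$. For every $A\ge1$,
\[
\E\sum_xW_x^2\,\mathbf 1\{W_x\le AN^{1/\beta}\}\le CA^{2-\beta}N^{2/\beta},\qquad\P(W_h>AN^{1/\beta})\le A^{-\beta}.
\]
Hence $N^{-2/\beta}\sum_xD_x^2$ is tight.\qed

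\end{document}
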